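\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sp}{\mathcal{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\SL}{SL}

\title{On the subgroup growth of just infinite pro-$p$ groups}
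\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Subgroup growth, just infinite groups, branch groups, uniserial action, central width}
\subjclass[2020]{20E07, 20E08, 20E18}

\begin{document}

\begin{abstract}
For every prime $p$, we construct just infinite pro-$p$ groups of exponential subgroup growth, which answers a question of Barnea and Schlage-Puchta.
The groups can be chosen to be branch or to be hereditarily just infinite.
More generally, each of these two classes contains a group of any prescribed subgroup growth type between $n^{\log n}$ and $2^n$.
For $p=2$, every subexponential type in this range is attained by a just infinite group of finite central width.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $\Gamma$ be a finitely generated pro-$p$ group, and let $s_n(\Gamma)$ be the number of open subgroups of $\Gamma$ of index at most $n$.
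Following \cite{LubotzkySegal}, we say that $\Gamma$ has \emph{subgroup growth of type $f$} if there are $a,b>0$ such that $s_n(\Gamma)\le f(n)^a$ for all large $n$ and $s_n(\Gamma)\ge f(n)^b$ for infinitely many $n$.
The growth is never faster than exponential.
By a theorem of Lubotzky and Mann \cite{LubotzkyMann}, it is polynomial precisely when $\Gamma$ is $p$-adic analytic, and Shalev \cite{Shalev} proved that otherwise $s_n(\Gamma)\ge n^{c\log n}$ for some $c>0$ and infinitely many $n$.
Segal and Shalev \cite{SegalShalev} found groups of type $2^{n^{1/d}}$, and Barnea and Schlage-Puchta \cite{BSP} realised every type between $n^{(\log n)^2}$ and $2^n$ by extensions of the Grigorchuk and Gupta-Sidki groups.

\vspace{8pt}

All these examples have proper infinite quotients.
An infinite pro-$p$ group without such quotients is called \emph{just infinite}, and it is \emph{hereditarily just infinite} if all its open subgroups are just infinite.
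These groups play the part of the simple groups among infinite pro-$p$ groups.
Each just infinite pro-$p$ group is either a branch group or virtually a direct power of a hereditarily just infinite group \cite{Grigorchuk}.

To our knowledge, the only non-polynomial growth type known to occur for a just infinite pro-$p$ group is $n^{\log n}$.
It is the type of the first congruence subgroup of $\SL_d(\F_p[[T]])$ for $d\ge 3$ \cite{LubotzkyShalev}, of the Nottingham group (see \cite{LubotzkySegal}), and of a class of branch groups containing the completions of the Grigorchuk and Gupta-Sidki groups \cite[Theorem 2]{BSP}.
In Problem 2 of \cite{BSP}, Barnea and Schlage-Puchta ask which types are possible for just infinite pro-$p$ groups, and specifically whether exponential growth is possible.
Vannacci \cite{Vannacci} has recently obtained many growth types for hereditarily just infinite profinite groups built from non-abelian simple groups.
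In Remark 3.7 of that paper, he suggests that hereditarily just infinite pro-$p$ groups of exponential growth should also exist.
Our first result answers the question about exponential growth and confirms this expectation.

\begin{maintheorem}
\label{thmA}
For every prime $p$, there exist a just infinite branch pro-$p$ group and a hereditarily just infinite pro-$p$ group, each of which satisfies $s_n\ge 2^{cn}$ for some $c>0$ and all large $n$.
\end{maintheorem}

The same construction, with other parameters, settles the general question.

\begin{maintheorem}
\label{thmB}
Let $p$ be a prime and let $f$ be a non-decreasing function such that $n^{\alpha\log n}\le f(n)\le 2^{\beta n}$ for some $\alpha,\beta>0$ and all large $n$.
Then $f$ is the subgroup growth type of a just infinite branch pro-$p$ group, and also of a hereditarily just infinite pro-$p$ group.
\end{maintheorem}

By Shalev's theorem, a finitely generated pro-$p$ group $\Gamma$ that is not analytic has growth of type $\max\{s_n(\Gamma),n^{\log n}\}$, and Theorem \ref{thmB} applies to this function.
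Thus every such $\Gamma$ shares a growth type with a hereditarily just infinite pro-$p$ group.
Problem 2 of \cite{BSP} also asks for the growth of the particular groups constructed by Ershov and Jaikin-Zapirain \cite{EJ}.
We do not address that point.

\vspace{8pt}

Our third theorem uses an idea from the work of Fern\'andez-Alcober, Garciarena, and Noce \cite{FGN} on the lower central series of GGS-groups.
They locate this series inside a wreath product, and they use an element that is a single cycle on each level of the tree to obtain uniserial actions.
Klopsch and Thillaisundaram \cite{KT} independently used uniseriality to bound the \emph{central width} of related groups, that is, the supremum of $\log_p|N:[N,\Gamma]|$ over all open normal subgroups $N$.

A uniserial section is as thin as possible from the point of view of normal subgroups, but it need not be thin for open subgroups.
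Indeed, if $\tau$ is a cycle of length $p^k$, then $\langle\tau\rangle$ is uniserial on its permutation module over $\F_p$, whereas for $i\le k$ this module needs $p^i$ generators over $\langle\tau^{p^i}\rangle$, because $\tau^{p^i}-1=(\tau-1)^{p^i}$.
We tune the subgroup growth by inserting long cycles at chosen depths.
For $p=2$, this can be done without losing uniseriality.

\begin{maintheorem}
\label{thmC}
Let $f$ be as in Theorem \ref{thmB}, and assume that $\liminf_n (\log f(n))/n=0$.
Then $f$ is the subgroup growth type of a just infinite branch pro-$2$ group of central width at most $10$.
\end{maintheorem}

The proofs are organised as follows.
\begin{enumerate}
\item
In Section \ref{sec:branch} we attach a branch group $G$ to a sequence of finite permutation groups, using directed automorphisms in the manner of Segal \cite{Segal}.
We may add a further generator whose sections are independent at a positive proportion of the vertices of every level.
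This generator is responsible for exponential growth.
Just infiniteness follows by comparing lower central terms with base groups of wreath products; a similar comparison appears in \cite{FGN}.
\item
In Section \ref{sec:twist} we alter $G$ infinitely many times, each time making a finite quotient of the group act faithfully below every vertex of a deep level.
The limit is hereditarily just infinite, and yet it cannot be told apart from $G$ along any five consecutive levels.
Theorem \ref{thmA} then follows in Section \ref{sec:A}.
\item
In Section \ref{sec:B} we estimate the number of generators of open subgroups by arguments that only involve five consecutive levels, and so apply to both groups at once.
This gives Theorem \ref{thmB}.
\item
Section \ref{sec:C} contains the proof of Theorem \ref{thmC}.
\end{enumerate}

We leave open the following problem: to determine the subgroup growth types of just infinite pro-$p$ groups of finite central width when $p$ is odd.
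Our proof for $p=2$ depends on the dihedral groups, which contain a long cycle and have a small abelianisation.

\vspace{8pt}

\noindent
\textit{Notation.}
From now on, logarithms are taken to base $p$.
Groups act on the right, $g^h=h^{-1}gh$, and $[g,h]=g^{-1}g^h$.
In a profinite group, subgroups are closed and generation is topological.
We write $d(H)$ for the minimal number of generators of $H$, $\Phi(H)$ for its Frattini subgroup, and $H^X$ for the base group of $H\wr\Sym(X)$.
The group of upper unitriangular $M\times M$ matrices over $\F_p$ is $\UT_M(\F_p)$.
Constants implied by $O(\cdot)$ depend only on $p$.

\section{Preliminaries and uniseriality}
\label{sec:prelim}

This section gathers five elementary facts.
For a finitely generated pro-$p$ group $\Gamma$ and an integer $t\ge 0$, we set
\[
\sigma(t)=\log s_{p^t}(\Gamma)
\qquad\text{and}\qquad
\mu(t)=\max\{d(U) \mid |\Gamma:U|\le p^t\}.
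\]
The relation between these two functions is standard; see \cite{LubotzkySegal}.

\begin{lemma}
\label{counting}
For every $t\ge 0$, the following hold:
\begin{enumerate}
\item
$j(\mu(t-j)-j)\le \sigma(t)\le \sum_{i<t}\mu(i)$ for $0\le j\le t$.
\item
$\mu(t+1)\le p\,\mu(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d(U)=d$, then $U$ has fewer than $p^d$ maximal subgroups, and at least $p^{j(d-j)}$ subgroups of index $p^j$ when $j\le d$.
Every subgroup of index $p^{i+1}$ is maximal in one of index $p^i$.
This gives (i) and, by Schreier's inequality, also (ii).
\end{proof}

\begin{lemma}
\label{products}
Let $H$ have index $p^c$ in a direct product $A_1\times\cdots\times A_s$ of finite $p$-groups.
Then the following hold:
\begin{enumerate}
\item
There are $H_i\le A_i$ with $\prod_i|A_i:H_i|=p^c$ and $d(H)\le\sum_i d(H_i)$.
\item
We have $A_i'\le H'$ for all but at most $2c$ values of $i$.
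\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $H_i$ be the projection of $H\cap(A_1\times\cdots\times A_i)$ to $A_i$.
These groups are the factors of a normal series of $H$.
Similarly, let $H_i^*$ be the projection of $H\cap(A_i\times\cdots\times A_s)$ to $A_i$.
Then $[H_i,H_i^*]\le H'$, and $H_i=H_i^*=A_i$ with at most $2c$ exceptions.
\end{proof}

We will often use that a $p$-subgroup of $\Sym(\Omega)$ has order less than $p^{|\Omega|}$.
The next observation is in the spirit of \cite{Abert}.

\begin{lemma}
\label{degree}
If a $p$-subgroup of $\Sym(\Omega)$ has $s$ non-abelian subgroups that centralise each other, then $s<|\Omega|$.
\end{lemma}

\begin{proof}
None of these subgroups lies in the product of the others.
Hence they generate a group of order at least $p^s$.
\end{proof}

Given finite sets $X_0,X_1,\ldots$, let $\TT_n$ be the rooted tree of all finite words $u_nu_{n+1}\cdots$ with $u_i\in X_i$.
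We put $\TT=\TT_0$ and denote its $n$th level by $\LL_n=X_0\times\cdots\times X_{n-1}$.
The \emph{section} of $g\in\Aut(\TT)$ at $v\in\LL_n$ is the automorphism $g|_v$ of $\TT_n$ given by $(vw)g=(vg)(wg|_v)$.
The \emph{label} of $g$ at $v$ is the permutation that $g|_v$ induces on $X_n$.
We identify $\Aut(\TT_n)$ with $\Aut(\TT_{n+1})\wr\Sym(X_n)$, and call the elements of $\Sym(X_n)$ \emph{rooted}.
The kernel of the action of a group $G$ on $\LL_n$ is $\St_G(n)$.
The following is the usual double commutator argument \cite{Grigorchuk}.

\begin{lemma}
\label{double}
Let $H,K\le\Aut(\TT)$, where $K$ normalises $H$ and acts trivially outside the subtree at $v$.
If some $h\in H$ moves $v$, then $K'\le[H,K]\le H$.
\end{lemma}

\begin{proof}
For $k_1,k_2\in K$, we have $[k_1,h]\in H$ and $[[k_1,h],k_2]=[k_1^{-1},k_2]$, since $k_1^h$ centralises $K$.
\end{proof}

Finally, we state the uniseriality principle in the form that we need; compare \cite[Sections 2 and 3]{FGN}.

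\begin{lemma}
\label{uniserial}
Let $G$ be a pro-$p$ group acting on a finite set $\Omega$, and assume that some $\tau\in G$ acts as a single cycle.
Then every non-zero submodule $M$ of $\F_p^{\Omega}$ contains the constant vectors and satisfies $|M:[M,G]|=p$.
Moreover, any vector with non-zero coordinate sum generates $\F_p^\Omega$.
\end{lemma}

\begin{proof}
As a $\langle\tau\rangle$-module, $\F_p^\Omega$ is $\F_p[T]/(T-1)^{|\Omega|}$, with $\tau$ acting as $T$.
Its submodules are the powers of the maximal ideal.
The smallest non-zero one consists of the constant vectors, and the largest proper one of the vectors with sum zero.
Since $[M,\tau]\le[M,G]<M$, the result follows.
\end{proof}

\section{A family of just infinite branch groups}
\label{sec:branch}

In this section we define our branch groups and locate their first lower central terms inside wreath products.
Let $Q=\langle a_1\rangle*\cdots*\langle a_4\rangle$ be the abstract free product of four groups of order $p$.

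\begin{definition}
\label{layer}
A \emph{layer} of degree $p^k$, where $k\ge 3$, consists of a set $X$ of size $p^k$, a $p$-group $R\rtimes P\le\Sym(X)$, an epimorphism $Q\to R$, and distinct points $x,y,z\in X$, subject to the following conditions:
\begin{enumerate}
\item
$R$ is transitive, and the stabilisers $R_x$ and $R_y$ are different.
\item
$[R,P]\le R'$, and $P$ fixes $x$, $y$, and $z$.
\end{enumerate}
We write $Y$ for the set of fixed points of $P$ other than $x,y,z$.
\end{definition}

For each layer, we choose $a\in R$ of order $p$ and a homomorphism $\chi\colon R\rtimes P\to\F_p$ with $\chi(a)=1$.
This is possible by (ii), since $R$ is generated by elements of order $p$.
The group $P$ will not play a role until Section \ref{sec:twist}.

\begin{example}
\label{cyclic}
The \emph{cyclic layer} of degree $p^k$ has $P=1$ and the following group $R$.
If $p=2$, then $X=\Z/2^k\Z$, and $a_1,a_2$ act as $u\mapsto -u$ and $u\mapsto 1-u$, so that $R$ is dihedral.
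If $p$ is odd, then $R$ consists of the elements of $(\Z/p^{k-1}\Z)\wr\langle\pi\rangle$ whose base component has sum zero, where $\pi$ is a $p$-cycle.
It acts on $p$ copies of $\Z/p^{k-1}\Z$, and $a_1,a_2$ act as $\pi$ and $\pi\cdot(1,-1,0,\ldots,0)$.
In both cases $a_3,a_4$ act trivially, and $R$ is transitive but not regular, so that suitable points $x,y,z$ exist.

For $1\le i\le k-1$, the group $R$ has a subgroup $R^{(i)}$ of index $p^{i+1}$ with at least $p^i$ orbits.
For $p=2$, take the translations by multiples of $2^i$.
For $p$ odd, take the base elements whose first coordinate is a multiple of $p^i$.
The cyclic layer of degree $p^3$ will be called \emph{standard}.
\end{example}

Now fix a sequence of layers, indexed by $n\ge 0$, and denote their data by $X_n$, $R_n$, $P_n$, and so on, with $a^{(n)}$ for the chosen element of $R_n$.
We write $|X_n|=p^{k_n}$ and $|\LL_n|=p^{m_n}$.
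Let $W$ be the pro-$p$ group of all automorphisms of $\TT$ whose labels on $\LL_n$ lie in $R_nP_n$ for every $n$.

For $g\in Q$, define $g_n\in\Aut(\TT_{n+1})^{X_n}$ recursively as follows.
Its entry at $x_n$ is the image of $g$ in the rooted group $R_{n+1}$, its entry at $y_n$ is $g_{n+1}$, and all other entries are trivial.
Then $D_n=\{g_n\mid g\in Q\}$ is a quotient of $Q$.

Next, let $\mathcal{Y}_n=Y_0\times\cdots\times Y_{n-1}$.
In all our applications the sets $Y_n$ are non-empty, and we assume this.
Choose words $w_n\in\mathcal{Y}_n$ in such a way that every element of $\bigcup_n\mathcal{Y}_n$ is a prefix of some $w_l$.
For $w\in\mathcal{Y}_n$, define $e_w\in\Aut(\TT_{n+1})^{X_n}$ recursively by
\[
e_w|_u=
\begin{cases}
e_{wu}, & \text{if $u\in Y_n$,}\\
a^{(n+1)}, & \text{if $u=z_n$ and $w=w_n$,}\\
1, & \text{otherwise.}
\end{cases}
\]
By induction on the depth, $e_w^p$ and $[e_w,e_{w'}]$ act trivially on every level for all $w,w'\in\mathcal{Y}_n$.
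Hence these elements generate an elementary abelian group.
It centralises $D_n$, since the supports in $X_n$ are disjoint.

\begin{definition}
We set $E_n=\langle e_w\mid w\in\mathcal{Y}_n\rangle$ in the \emph{wide case}, and $E_n=1$ in the \emph{narrow case}.
In either case, $G_n$ is the closed subgroup of $\Aut(\TT_n)$ generated by $R_n$, $D_n$, and $E_n$.
We put $K_n=G_n'$ and $G=G_0$.
\end{definition}

The pro-$p$ group $G_n$ is generated by $8+d(E_n)$ elements of order dividing $p$, and so $K_n$ is open in $G_n$.

\begin{proposition}
\label{sandwich}
For every $n\ge 0$, the following hold:
\begin{enumerate}
\item
$G_n\le G_{n+1}\wr R_n$, and $K_n\cap G_{n+1}^{X_n}$ projects onto $G_{n+1}$ in every coordinate.
\item
$K_{n+1}^{X_n}\le\gamma_3(G_n)$.
\item
$\gamma_3(G_{n+1})^{X_n}\le K_n'$.
\item
$[G_n,P_n]\le K_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the index $n$ from $X,R,x,y,z,Y$.

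(i)
The entries of the elements of $D_n\cup E_n$ generate $G_{n+1}$, which gives the inclusion.
Every $s\in D_n\cup E_n$ has a trivial entry.
Thus for each $u\in X$ there is $r\in R$ with $s^r|_u=1$, and then $[r,s]|_u=s|_u$.
Conjugation by $R$ moves this entry to any coordinate.

(ii)
Let $J$ be the set of those $g\in G_{n+1}$ for which the tuples with one entry $g$ and all other entries trivial lie in $\gamma_3(G_n)$.
The position of the entry is irrelevant, and $J$ is a normal subgroup of $G_{n+1}$ by (i).
We have to show that $G_{n+1}/J$ is abelian.

Let $s\in D_n$ and $s'\in D_n\cup E_n$.
The class of $[s^r,s']$ modulo $\gamma_3(G_n)$ does not depend on $r\in R$.
If $s'\in E_n$, this commutator is trivial for $r=1$.
If $s'\in D_n$, it is trivial whenever $\{x,y\}r$ and $\{x,y\}$ are disjoint, which fails for at most $4|R|/|X|<|R|$ elements $r$.
Hence $[s^r,s']\in\gamma_3(G_n)$ for all $r\in R$.

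Since $R_x$ and $R_y$ have the same order, neither contains the other.
In particular, for any $u,u'\in X$ there is $r\in R$ with $xr=u$ and $yr\ne u'$.
In each of the following cases, $[s^r,s']$ has at most one non-trivial entry, and these entries generate the subgroup in the last column:
\[
\begin{array}{lll}
xr=x,\ yr\ne y, & s'\in D_n, & [R_{n+1},R_{n+1}],\\
xr\ne x,\ yr=y, & s'\in D_n, & [D_{n+1},D_{n+1}],\\
xr=y,\ yr\ne x, & s'\in D_n, & [R_{n+1},D_{n+1}].
\end{array}
\]
In the wide case, we also take $s'=e_w$, $xr=u\in Y$, and $yr\ne z$.
The entry of $[s^r,s']$ at $yr$ is then trivial, because $[D_{n+1},E_{n+1}]=1$, and we get $[R_{n+1},e_{wu}]\le J$.
Thus the generators of $G_{n+1}$ commute modulo $J$.

(iii)
By (ii), $K_n$ contains a copy of $K_{n+1}$ in each coordinate.
Now take commutators with $K_n\cap G_{n+1}^X$ and use (i).

(iv)
The rooted group $P_n$ fixes $Y\cup\{x,y,z\}$ pointwise, so it centralises $D_n$ and $E_n$.
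Also $[R,P_n]\le R'$.
\end{proof}

For $v\in\LL_n$, let $K_v$ be the copy of $K_n$ that acts on the subtree at $v$, and set
\[
B_n=\prod_{v\in\LL_n}K_v.
\]
By Proposition \ref{sandwich}, these are open normal subgroups of $G$, and
\begin{equation}
\label{chain}
B_{n+1}\le B_n\le\St_G(n),
\qquad
B_{n+2}\le B_n'.
\end{equation}
Part (i) also shows that every $G_n$ is level-transitive, and that for $n\ge 1$,
\begin{equation}
\label{sections}
\{g|_v\mid g\in B_{n-1},\ vg=v\}=G_n
\qquad\text{for all $v\in\LL_n$.}
\end{equation}

\begin{corollary}
The group $G$ is a just infinite branch pro-$p$ group.
\end{corollary}

\begin{proof}
It is a branch group because it is level-transitive and each $B_n$ is open.
A non-trivial normal subgroup moves every vertex of some level $\LL_n$.
By Lemma \ref{double}, it contains $B_n'$, and hence $B_{n+2}$.
\end{proof}

\begin{lemma}
\label{many generators}
In the wide case, $d(G_n)\ge|\mathcal{Y}_n|$ for every $n$.
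\end{lemma}

\begin{proof}
For $l\ge n$, let $\lambda_l(g)$ be the sum of the values of $\chi_{l+1}$ on the labels of $g\in G_n$ at the vertices in $X_n\times\cdots\times X_l$.
This is a continuous homomorphism to $\F_p$.
For $w\in\mathcal{Y}_n$, we have $\lambda_l(e_w)=1$ if $w$ is a prefix of $w_l$, and $\lambda_l(e_w)=0$ otherwise.
By the choice of the words $w_l$, the elements $e_w$ are independent modulo $\Phi(G_n)$.
\end{proof}

\section{From branch groups to hereditarily just infinite groups}
\label{sec:twist}

The purpose of this section is to turn $G$ into a hereditarily just infinite group.
We first show that every finite $p$-group occurs as the group $P$ of a layer.
For Theorem \ref{thmA}, it is essential that $P$ should move only a small proportion of the points.

\begin{proposition}
\label{gadget}
For every finite $p$-group $P\ne 1$ and every $\epsilon>0$, there is a layer with second group $P$ and $|Y|\ge(1-\epsilon)|X|$.
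\end{proposition}

\begin{proof}
We may assume that $\epsilon<1/2$ and that $P\le\UT_{N+1}(\F_p)$, with rows and columns indexed by $0,\ldots,N$.
Let $V$ be an elementary abelian $p$-group with $|V|\ge 4N/\epsilon$.

Let $\mathcal{U}$ be the group of upper unitriangular matrices $(f_{ij})$ whose entries are functions $V^N\to\F_p$, with $f_{ij}$ depending only on the variables $v_{i+1},\ldots,v_j$.
Define $\Sigma\colon\mathcal{U}\to\UT_{N+1}(\F_p)$ by summing each $f_{ij}$ over these variables.
For $i\le l\le j$, the variables of the positions $(i,l)$ and $(l,j)$ partition those of $(i,j)$, and so $\Sigma$ is a homomorphism.
It has a homomorphic section, obtained by multiplying the $(i,j)$ entry by the indicator function of $v_{i+1}=\cdots=v_j=0$.
We use this section to regard $P$ as a subgroup of $\mathcal{U}$.

The group $V^N$ acts on $\mathcal{U}$ by translations and preserves $\Sigma$.
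The $p$-group $\mathcal{U}\rtimes V^N$ acts faithfully on the set $Z$ of pairs $(v,\xi)$, where $v\in V^N$ and $\xi=(1,\xi_1,\ldots,\xi_N)\in\F_p^{N+1}$.
Here $V^N$ translates $v$, and $f\in\mathcal{U}$ sends $(v,\xi)$ to $(v,\xi f(v))$.
Note that $P$ fixes $(v,\xi)$ unless some $v_i$ is zero.
So $P$ moves at most $\epsilon|Z|/4$ points.

Let $\mathcal{M}$ be the set of elements of order $p$ in $(\ker\Sigma)\rtimes V^N$, and put $M=\langle\mathcal{M}\rangle$.
Then $P$ normalises $M$ and $M\cap P=1$.
Moreover, $M$ is transitive on $Z$.
Indeed, it contains $V^N$ and all elementary matrices whose $(0,j)$ entry has sum zero, and such an entry can take any value at a given $v$.

We now pack $\mathcal{M}$ into a single generator, adapting an idea of B.H.\ Neumann and H.\ Neumann \cite{NN}.
The kernel of $\langle a_1,a_2,a_3\rangle\to C_p^3$ is a non-abelian free group.
So $\langle a_1,a_2,a_3\rangle$ has a free subnormal subgroup of $p$-power index at least $|M|$ that maps onto $P$.
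Factoring out the core of the kernel of this map, we obtain a finite $p$-quotient $S$ of $\langle a_1,a_2,a_3\rangle$, a subgroup $H\le S$ with $|S:H|\ge|M|$, and an epimorphism $h\mapsto\overline h$ from $H$ to $P$.
By prescribing its values on a transversal, we find a surjective function $\beta\colon S\to\mathcal{M}$ such that
\[
\beta(uh)=\beta(u)^{\overline h}
\qquad\text{for all $u\in S$ and $h\in H$.}
\]
Let $MP\wr S$ act on $X=S\times Z$, where $S$ acts on itself by right multiplication.
We view $\beta$ as an element of order $p$ of the base group, and we embed $P$ diagonally in the base group.
Then $R=\langle S,\beta\rangle$ is a quotient of $Q$, and it is transitive because $\beta$ is surjective.
As $R\le M\wr S$, we have $R\cap P=1$.
Also $P$ centralises $S$, and conjugation by $\overline h\in P$ has the same effect on $\beta$ as conjugation by $h^{-1}\in S$.
Hence $P$ normalises $R$ and $[R,P]\le R'$.

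It remains to choose the points.
We have $|X|\ge 4/\epsilon>8$, and after enlarging $V$ we may assume that $|X|\ge p^3$.
The group $P$ moves at most $\epsilon|X|/4$ points; let $x$ be a fixed point.
If $R$ were regular, then every element of $P$ would centralise more than half of $R$, hence all of $R$, and would act trivially on $X$.
So $R$ is not regular, and at most $|X|/p$ points have stabiliser $R_x$.
Thus we can choose $y$ and $z$ as required, and $|Y|\ge(1-\epsilon/4)|X|-3\ge(1-\epsilon)|X|$.
\end{proof}

\begin{definition}
A \emph{twisting sequence} for $G$ is a sequence $0=n_0<n_1<\cdots$ such that, for every $i\ge 1$, we have $n_i\ge n_{i-1}+5$ and $P_{n_i}$ contains a copy of every group of order $|G:B_{n_{i-1}}|$.
\end{definition}

\begin{remark}
\label{no circularity}
If $\ell=|\LL_j|$, then $|G:B_j|\le p^{\ell}\,|G_j:K_j|^{\ell}\le p^{\ell(\ell+9)}$.
So it suffices to take $P_{n_i}=\UT_M(\F_p)$, where $M=p^{\ell(\ell+9)}$ and $\ell=|\LL_{n_{i-1}}|$.
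This group depends only on the layers before $n_{i-1}$.
In particular, we may choose the layer that will be used at level $n_i$ before we choose $n_i$.
\end{remark}

Fix a twisting sequence.
For $\pi\in P_{n_i}$, let $\Delta_i(\pi)\in W$ have label $\pi$ at every vertex of $\LL_{n_i}$, and trivial labels elsewhere.

\begin{lemma}
\label{one twist}
Put $\Gamma_0=G$.
For every $i\ge 1$, there is a homomorphism $\rho_i\colon\Gamma_{i-1}\to P_{n_i}$ with kernel $B_{n_{i-1}}$ such that
\[
\Gamma_i=\{g\,\Delta_i(\rho_i(g))\mid g\in\Gamma_{i-1}\}
\]
is a subgroup of $W$ with the following properties:
\begin{enumerate}
\item
The map $g\,\Delta_i(\rho_i(g))\mapsto g$ induces an isomorphism $\Gamma_i/B_{n_i}\to\Gamma_{i-1}/B_{n_i}$.
\item
For $j\ge n_{i-1}$, we have $B_j\trianglelefteq\Gamma_i$ and $|\Gamma_i:B_j|=|G:B_j|$.
\item
$\Gamma_i$ is level-transitive, and its sections on $\LL_j$ lie in $G_j$ for all $j>n_i$.
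\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $i$, noting that $\Gamma_0$ satisfies (ii) and (iii) for all $j\ge 0$.
By (ii) for $\Gamma_{i-1}$, a homomorphism $\rho_i$ with the given kernel exists.
Write $n=n_i$ and $\Delta=\Delta_i(P_n)$.

The sections of $\Gamma_{i-1}$ on $\LL_n$ lie in $G_n$.
In particular, its labels on $\LL_n$ lie in $R_n$, and so $\Gamma_{i-1}\cap\Delta=1$.
Conjugation by $\Delta_i(\pi)$ does not change the action of an element on $\LL_n$, and it conjugates each of its sections on $\LL_n$ by $\pi$.
Hence $[\Gamma_{i-1},\Delta]\le B_n$ by Proposition \ref{sandwich}(iv), and
\[
\Gamma_{i-1}\Delta/B_n\cong\Gamma_{i-1}/B_n\times P_n.
\]
Now $\Gamma_i$ is the preimage of the graph of the map induced by $\rho_i$.
So it is a subgroup, and (i) holds.

Clearly $\Gamma_i$ contains $\ker\rho_i=B_{n_{i-1}}$.
The group $\Delta$ normalises $B_j$ for $n_{i-1}\le j\le n$ by the above, and for $j>n$ because it permutes the factors of $B_j$.
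Together with (i), this gives (ii).

Finally, $\Gamma_i$ and $\Gamma_{i-1}$ induce the same group on $\LL_n$, and $B_{n-1}\le\Gamma_i$.
So $\Gamma_i$ is level-transitive by \eqref{sections}.
The sections of $\Delta$ below level $n$ are trivial, which completes the proof of (iii).
\end{proof}

Part (i) provides epimorphisms $\Gamma_i/B_{n_{i+1}}\to\Gamma_{i-1}/B_{n_i}$, and we call
\[
\Gamma=\varprojlim_i\,\Gamma_i/B_{n_{i+1}}
\]
a \emph{twist} of $G$.
For $i\ge 1$ and $n_{i-1}\le j\le n_{i+1}$, let $N_j$ be the preimage of $B_j/B_{n_{i+1}}$ in $\Gamma$.
This does not depend on the choice of $i$, since $\rho_{i+1}$ is trivial on $B_{n_i}$.
The $N_j$ form a descending chain of open normal subgroups with trivial intersection, and $|\Gamma:N_j|=|G:B_j|$.
Choosing $i$ with $n_{i-1}\le j<n_i$ and $\Lambda=\Gamma_i$, we obtain the following statement.
It also holds for $\Gamma=G$, with $N_j=B_j$ and $\Lambda=G$.

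\begin{lemma}
\label{window}
For every $j\ge 0$, there are a level-transitive subgroup $\Lambda\le W$, with $B_l\trianglelefteq\Lambda$ for all $l\ge j$, and an isomorphism $\Gamma/N_{j+5}\to\Lambda/B_{j+5}$ that maps $N_l/N_{j+5}$ onto $B_l/B_{j+5}$ for $j\le l\le j+5$.
\end{lemma}

As in the constructions of Wilson \cite{Wilson} and Reid \cite{Reid}, the required property of the limit is now verified in its finite quotients.

\begin{theorem}
\label{hji}
Every twist $\Gamma$ of $G$ is a finitely generated hereditarily just infinite pro-$p$ group.
\end{theorem}

\begin{proof}
By \eqref{chain} and Lemma \ref{window}, we have $N_{j+2}\le N_j'N_{j+3}$ for all $j$.
By iteration, $N_{j+2}\le N_j'N_l$ for all $l$, and so
\begin{equation}
\label{frattini}
N_{j+2}\le N_j'\le\Phi(N_j).
\end{equation}
In particular, the infinite group $\Gamma$ is finitely generated.

Let $H\ne 1$ be a subgroup of $\Gamma$ with open normaliser.
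We have to prove that $H$ is open.
Choose $i$ so large that $N_{n_{i-1}}$ normalises $H$ and does not contain it, and put $n=n_i$.
Let $\widetilde H$ be the preimage in $\Gamma_i$ of the image of $H$ in $\Gamma_i/B_{n_{i+1}}$.
Then $\widetilde H$ is normalised by $B_{n_{i-1}}$, and it contains an element $h=g\,\Delta_i(\pi)$ with $g\in\Gamma_{i-1}$ and $\pi=\rho_i(g)\ne 1$.

The label of $h$ at any $v\in\LL_n$ lies in $R_n\pi$, so it is not trivial.
Hence $h$ moves a child of every $v\in\LL_n$.
By \eqref{sections}, the stabiliser of $v$ in $B_{n-1}$ is transitive on the children of $v$.
It follows that $\widetilde H$ has no fixed points on $\LL_{n+1}$.
Now Lemma \ref{double} and \eqref{chain} give $B_{n+3}\le B_{n+1}'\le\widetilde H$.
Since $n_{i+1}\ge n+5$, we get
\[
N_{n+3}=(H\cap N_{n+3})N_{n+5},
\]
and \eqref{frattini} implies that $N_{n+3}\le H$.
\end{proof}

\section{Proof of Theorem A}
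\label{sec:A}

We choose the layers so that $|Y_n|\ge(1-2^{-n-1})|X_n|$ for every $n$.
At the levels $n_i=5i$ with $i\ge 1$, we use Proposition \ref{gadget}, with $P_{n_i}$ as in Remark \ref{no circularity}.
At every other level $n$, we use the cyclic layer of degree $p^{n+3}$.
Let $G$ be the resulting group in the wide case, and let $\Gamma$ be a twist of $G$.
Then $G$ is a just infinite branch group and $\Gamma$ is hereditarily just infinite.
By Lemma \ref{many generators},
\[
d(G_n/K_n)\ge\kappa\,p^{m_n},
\qquad\text{where}\quad
\kappa=\prod_{l\ge 1}(1-2^{-l})>0.
\]

Let $n=n_{i+1}$ with $i\ge 1$, and let $v\in\LL_n$.
In each of the groups $G/B_n$ and $\Gamma/N_n=\Gamma_i/B_n$, the stabiliser of $v$ has index $p^{m_n}$.
By \eqref{sections} and Lemma \ref{one twist}, taking sections at $v$ maps this stabiliser onto $G_n/K_n$.
So both $G$ and $\Gamma$ satisfy $\mu(t)\ge\kappa p^t$ for infinitely many $t$.
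By Lemma \ref{counting}(ii), this holds for all $t$, and then $\sigma(t+1)\ge\kappa p^t-1$ by Lemma \ref{counting}(i).
This proves Theorem \ref{thmA}.
\qed

\section{Proof of Theorem B}
\label{sec:B}

We first state a two-sided estimate for $\mu(t)$ in the narrow case.
We then prove it, and finally we adjust the layers to a given function $f$.

\subsection{The estimate for numbers of generators}

For integers $k\ge 3$, $m\ge 0$, $y$, and $t\ge 0$, we define
\[
\phi_k(y)=
\begin{cases}
0, & \text{if $y\le 0$,}\\
p^y, & \text{if $1\le y\le k$,}\\
p^ky/k, & \text{if $y\ge k$,}
\end{cases}
\qquad
\psi_{m,k}(t)=\min\{\phi_k(t-m),\,p^{m+k}\}.
\]
Since $\phi_k(y)/y$ is non-decreasing for $y\ge 1$, we have $\phi_k(y)+\phi_k(y')\le\phi_k(y+y')$ and $y\le\phi_k(y)\le p^ky$ for $y,y'\ge 0$.

\begin{theorem}
\label{estimate}
Let $\Sp$ be a set of integers $n\ge 5$, any two of which differ by at least $5$, and assume that all layers outside $\Sp$ are standard.
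Let $\Gamma$ be the group $G$ of the narrow case, or a twist of it.
Then the following hold for every $t\ge 0$:
\begin{enumerate}
\item
$\mu(t)=O\big(t+1+\sum_{n\in\Sp}\psi_{m_n,k_n}(t)\big)$.
\item
If the $n$th layer is cyclic, then $\mu(t)\ge\psi_{m_n,k_n}(t)/(4p^2)$.
\end{enumerate}
\end{theorem}

For (i), we follow an open subgroup $U$ along the chain $(N_j)$, in three steps:
\begin{enumerate}
\item[(S1)]
At each level, $\Phi(U)$ covers all direct factors, apart from a number of exceptions that is controlled by the index of $U$.
\item[(S2)]
At a level $n\in\Sp$, the contribution of the exceptional factors is bounded by means of $\phi_{k_n}$.
\item[(S3)]
If $U$ does not contain $N_n$, then almost $m_n$ units of $\log|\Gamma:U|$ have been spent above $N_n$.
This accounts for the shift by $m$ in $\psi_{m,k}$.
\end{enumerate}
For (ii), we count orbits of subgroups, as in \cite{BSP}.

\subsection{Proof of Theorem \ref{estimate}}

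In the narrow case, $d(G_j)\le 8$ and $|G_j:K_j|\le p^8$.
Hence
\begin{equation}
\label{sizes}
d(K_j)=O(1)
\qquad\text{and}\qquad
\log|G_j:K_{j+1}^{X_j}|\le 9|X_j|.
\end{equation}

(i)
Let $U$ have index at most $p^t$ in $\Gamma$.
We set
\[
c_j=\log|N_j:U\cap N_j|,
\qquad
\delta_j=\log|(U\cap N_j)\Phi(U):(U\cap N_{j+1})\Phi(U)|.
\]
Then $t\ge c_0\ge c_1\ge\cdots$ and $d(U)\le\log|\Gamma:N_2|+\sum_{j\ge 2}\delta_j$, where the first term is $O(1)$.

\emph{Step} (S1).
Let $j\ge 2$ be such that $j-2,j-1\notin\Sp$.
By Lemma \ref{window}, we may identify $N_{j-2}/N_{j+3}$ with $B_{j-2}/B_{j+3}$, which is a direct product indexed by $\LL_{j-2}$.
The image of $U\cap N_{j-2}$ has index $p^{c_{j-2}-c_{j+3}}$ in it.
Its subgroup $N_j/N_{j+3}$ is the direct product of the images $A_v$ of the groups $K_v$, for $v\in\LL_j$.
Call $v$ \emph{good} if $A_v$ lies in the image of $\Phi(U)\cap N_j$, and let $b_j$ be the number of vertices of $\LL_j$ that are not good.
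Each vertex $u\in\LL_{j-2}$ has $p^6$ descendants $v\in\LL_j$, and $K_v\le K_u'$ for all of them.
So Lemma \ref{products}(ii) gives
\[
b_j\le 2p^6(c_{j-2}-c_{j+3}).
\]
In particular, the sum of all the $b_j$ is $O(t)$.
If also $j\notin\Sp$, then each of the direct factors of $N_j/N_{j+1}$ has order at most $p^{9p^3}$, and therefore $\delta_j=O(b_j)$.

\emph{Step} (S2).
The indices $j\ge 2$ for which $\delta_j$ has not yet been bounded are $n$, $n+1$, and $n+2$, with $n\in\Sp$.
Fix such an $n$, write $m=m_n$ and $k=k_n$, and apply Step (S1) with $j=n$.
Let $H$ be the projection of the image of $U\cap N_n$ to the product of the $b_n$ factors $A_v$ that are not good.
Then $\delta_n+\delta_{n+1}+\delta_{n+2}\le d(H)$.
By Lemma \ref{products}(i), we have $d(H)\le\sum_v d(H_v)$, where $H_v$ has index $p^{i_v}$ in $A_v$ and $\sum_v i_v\le c_n$.

By \eqref{sizes} and Schreier's inequality, $d(H_v)=O(p^{i_v})$.
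Since the layers $n+1$ and $n+2$ are standard, \eqref{sizes} also gives $d(H_v)\le\log|A_v|=O(p^k)$.
Thus $d(H_v)=O(1+\phi_k(i_v))$.
Adding these bounds, and using that $b_n\le p^m$, we obtain
\begin{equation}
\label{special}
\delta_n+\delta_{n+1}+\delta_{n+2}=O\big(b_n+\min\{\phi_k(c_n),p^{m+k}\}\big).
\end{equation}

\emph{Step} (S3).
Suppose that $c_n>0$.
Let $V$ be a maximal subgroup of $UN_n$ containing $U$.
Then $|\Gamma:V|\le p^{t-c_n+1}$ and $N_n\not\le V$, while $N_{n+2}\le\Phi(N_n)\le V$ by \eqref{chain} or \eqref{frattini}.
Let $\Lambda$ be given by Lemma \ref{window} for $j=n-2$.
Then $\Lambda$ acts on the cosets of $V$, and $B_n$ acts non-trivially.
Since $B_n\le B_{n-2}'$, some $K_u$ with $u\in\LL_{n-2}$ induces a non-abelian group.
As $\Lambda$ permutes these factors transitively, they all do.
By Lemma \ref{degree}, we get $m_{n-2}<t-c_n+1$, that is,
\[
c_n\le t-m+6.
\]
In particular, $c_n>0$ for only $O(t+1)$ values of $n\in\Sp$.
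Since $\phi_k(y+6)\le p^6(\phi_k(y)+1)$ for every $y$, part (i) follows by adding \eqref{special} to the bounds of Step (S1).

(ii)
Write $m=m_n$ and $k=k_n$, and let $\Lambda$ be given by Lemma \ref{window} for $j=n$.
Let $q\le p^m$ be a power of $p$, and let $1\le i\le k-1$.
Since $\Lambda$ induces a transitive $p$-group on $\LL_n$, it has a block of imprimitivity $\Omega\subseteq\LL_n$ of size $q$.
The pointwise stabiliser of $\Omega$ has index at most $p^{m+q}$.
Let $U$ consist of the elements of this stabiliser whose labels on $\Omega$ lie in the subgroup $R_n^{(i)}$ of Example \ref{cyclic}.
Then $B_{n+2}\le U$ and $\log|\Lambda:U|\le m+q(i+2)$.

For $v\in\Omega$ and an orbit $O$ of $R_n^{(i)}$, add up the values of $\chi_{n+1}$ on the labels at the vertices $vu$ with $u\in O$.
This defines a homomorphism $U/B_{n+2}\to\F_p$.
Let $g\in Q$ map to $a^{(n+1)}$.
For every $r\in R_n$, the copy of $[g_n,r]$ in $K_v$ lies in $U$.
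If $x_nr\ne x_n$, then the values of $\chi_{n+1}$ on its labels are $-1$ at $vx_n$, $1$ at $v(x_nr)$, and $0$ elsewhere.
So these homomorphisms span a space of dimension at least $q(p^i-1)$, and consequently
\[
\mu(m+q(i+2))\ge qp^i/2.
\]

Now put $y=t-m$.
If $y\le 2$, then $\psi_{m,k}(t)\le p^2$ and there is nothing to prove.
If $3\le y\le k+1$, we take $q=1$ and $i=y-2$.
If $y>k+1$, we take $i=k-1$, and for $q$ the largest power of $p$ not exceeding $\min\{y/(k+1),p^m\}$.
In both cases, $qp^i/2\ge\psi_{m,k}(t)/(4p^2)$.
\qed

\subsection{Choice of the layers}

We set $\Psi_{m,k}(t)=\sum_{i<t}\psi_{m,k}(i)$.
This function vanishes for $t\le m$, and the definitions give
\begin{equation}
\label{Psi}
\Psi_{m,k}(t)\le\min\{p^kt^2,\,p^{m+k}t\},
\qquad
\Psi_{m,k+1}(t)\le p\,\Psi_{m,k}(t).
\end{equation}

\begin{corollary}
\label{sigma estimate}
In the situation of Theorem \ref{estimate}, the following hold for $t\ge 1$:
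\begin{enumerate}
\item
$\sigma(t)=O\big(t^2+\sum_{n\in\Sp}\Psi_{m_n,k_n}(t)\big)$.
\item
If the $n$th layer is cyclic, then $\sigma(t)\ge\Psi_{m_n,k_n}(t)/(24p^2)-t^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Lemma \ref{counting}.
For (ii), we drop the indices.
By the same lemma, it suffices to find $j$ with $1\le j\le t$ and $\Psi(t)\le 6j\,\psi(t-j)$.
Put $y=t-m$.
If $y\le k+1$, then $\Psi(t)\le 2\psi(t-1)$.
Otherwise, let $j=\lceil(y-k)/2\rceil$.
Then $y-j\ge\max\{k,y/2\}$, so that $\psi(t)\le 2\psi(t-j)$, and
\[
\Psi(t)\le 2p^k+(y-k-1)\psi(t)\le(y-k+1)\psi(t)\le 3j\,\psi(t).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $F(t)=\log f(p^t)$.
For large $t$, the quotients $t^2/F(t)$ and $F(t)/p^t$ are bounded.
As $f$ is non-decreasing, it suffices to find groups for which $\sigma(t)/F(t)$ is bounded for large $t$ and does not tend to $0$.
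We distinguish three cases.

\emph{Case 1: $\liminf F(t)/p^t>0$.}
By Lemma \ref{counting}, the groups of Theorem \ref{thmA} are as required.

\emph{Case 2: $\liminf F(t)/t^2<\infty$.}
It suffices to find groups with $\sigma(t)=O(t^2)$ and with $\mu(t)/t$ bounded away from $0$.
Indeed, Lemma \ref{counting}(i), applied with $j$ a small multiple of $t$, then shows that $\sigma(t)/t^2$ is bounded away from $0$ for large $t$.

For the branch group, take all layers standard and apply Theorem \ref{estimate} with $\Sp=\varnothing$.
Here $m_n=3n$, and $\psi_{3n,3}(t)\ge t/2$ for $n=\lfloor t/6\rfloor$.

For the hereditarily just infinite group, we use a known example.
Let $S_i$ be the $i$th congruence subgroup of $\SL_{p+1}(\F_p[[T]])$.
The group $S_1$ satisfies $\sigma(t)=O(t^2)$ by \cite{LubotzkyShalev}, and $\mu(t)\ge t$ because $S_i/S_{2i}$ is elementary abelian.
Its graded Lie algebra is $\bigoplus_{l\ge 1}\mathfrak{g}T^l$, where $\mathfrak{g}=\mathfrak{sl}_{p+1}(\F_p)$ is simple.
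So the leading terms of a non-trivial subgroup normalised by some $S_i$ contain $\mathfrak{g}T^l$ for all large $l$.
Such a subgroup is open, and $S_1$ is hereditarily just infinite.

\emph{Case 3: $F(t)/t^2\to\infty$ and $\liminf F(t)/p^t=0$.}
We choose the elements of $\Sp$ and their layers one at a time, placing standard layers in between.
By using enough standard layers, we can make the number $m=m_n$ of the next element $n\in\Sp$ as large as we wish.
Besides the spacing condition of Theorem \ref{estimate}, we require that
\begin{equation}
\label{requirements}
m_n\ge\sum_{l\in\Sp,\ l<n}p^{m_l+k_l}
\qquad\text{and}\qquad
\Psi_{m_n,k_n}(t)\le F(t)\quad\text{for all $t>m_n$.}
\end{equation}
There are two kinds of steps.

In a \emph{growth step}, we take $m$ so large that also $p^3t^2\le F(t)$ for all $t>m$.
Consider the integers $k\ge 3$ such that $\Psi_{m,k}(t)\le F(t)$ for all $t>m$.
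By \eqref{Psi}, the value $k=3$ is one of them.
There are only finitely many, since $F(t)<p^{t-m-1}$ for some $t\ge m+2$, while $\Psi_{m,k}(t)\ge p^{t-m-1}$ for $k\ge t$.
We take the largest such $k$ and use the cyclic layer of degree $p^k$.
By maximality and \eqref{Psi},
\begin{equation}
\label{touch}
F(t)<\Psi_{m,k+1}(t)\le p\,\Psi_{m,k}(t)
\qquad\text{for some $t>m$.}
\end{equation}

In a \emph{twisting step}, we define the next term $n_i$ of a twisting sequence.
We first choose its layer, by Remark \ref{no circularity} and Proposition \ref{gadget} with $\epsilon=1/2$.
If this layer has degree $p^k$, we then take $m$ so large that also $p^kt^2\le F(t)$ for all $t>m$.
Thus \eqref{requirements} holds by \eqref{Psi}.

For the branch group, we only perform growth steps and take $\Gamma=G$.
For the hereditarily just infinite group, we alternate the two kinds of steps and let $\Gamma$ be a twist of $G$.

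Given a large $t$, let $n$ be the last element of $\Sp$ with $m_n<t$.
In Corollary \ref{sigma estimate}(i), the later elements of $\Sp$ contribute nothing.
By \eqref{Psi} and \eqref{requirements}, the earlier ones contribute at most $m_nt\le t^2$, and $n$ contributes at most $F(t)$.
Hence $\sigma(t)/F(t)$ is bounded.
On the other hand, Corollary \ref{sigma estimate}(ii) and \eqref{touch} give $\sigma(t)\ge F(t)/(24p^3)-t^2$ for infinitely many $t$.
Since $F(t)/t^2\to\infty$, the proof is complete.
\end{proof}

\section{On the central width of the groups for \texorpdfstring{$p=2$}{p=2}}
\label{sec:C}

Under the hypothesis of Theorem \ref{thmC}, we have $\liminf F(t)/2^t=0$.
So one of Cases 2 and 3 above applies, and the branch group constructed there is narrow and has only cyclic layers.
Theorem \ref{thmC} is therefore a consequence of the next result, whose proof follows the pattern of \cite{FGN} and \cite{KT}.

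\begin{theorem}
Let $p=2$, and let $G$ be the group of the narrow case for a sequence of cyclic layers.
Then $|N:[N,G]|\le 2^{10}$ for every open normal subgroup $N$ of $G$.
\end{theorem}

\begin{proof}
The element $g=a_1a_2\in Q$ maps to a cycle $r_n\in R_n$ of length $|X_n|$ in every layer.
Put $\tau_n=r_ng_n\in G_n$.
Every entry of $\tau_n^{|X_n|}$ is a product of $r_{n+1}$ and $g_{n+1}$ in some order, and so is conjugate to $\tau_{n+1}$.
By induction, $\tau_0$ acts as a single cycle on every level.
Thus Lemma \ref{uniserial} applies to all the modules $\F_2^{\LL_j}$.

For a finite $2$-group $A$ on which $G$ acts, let $\omega(A)$ be the maximum of $\log|M:[M,G]|$ over the $G$-invariant subgroups $M\le A$.
If $A_0$ is an invariant normal subgroup of $A$, then $\omega(A_0)\le\omega(A)\le\omega(A_0)+\omega(A/A_0)$.
We have just seen that $\omega(\F_2^{\LL_j})=1$.

Let $A=(\Z/2^{k_j}\Z)^{\LL_j}$ be the group of translations in $R_j^{\LL_j}$.
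We claim that $\omega(A)=1$.
An element of $G$ acts on $A$ by changing the signs of the coordinates where its label is a reflection, and then permuting the coordinates.
Hence every non-trivial quotient $2^lA/2^{l+1}A$ is isomorphic to $\F_2^{\LL_j}$.
Let $M\ne 0$ be an invariant subgroup, and let $l$ be maximal with $M\le 2^lA$.
By Lemma \ref{uniserial}, it is enough to show that $2^{l+1}A\le[M,G]$, and we may assume that $2^{l+1}A\ne 0$.

The same lemma provides $\xi\in M$ with all coordinates congruent to $2^l$ modulo $2^{l+1}$.
There is $h\in G$ with exactly one reflection among its labels on $\LL_j$, namely the image of $a_1$ in $D_0$ if $j\ge 1$, and in $R_0$ if $j=0$.
Then $\xi^h-\xi$ lies in $2^{l+1}A$, and its coordinate sum is $-2\xi_v\equiv 2^{l+1}\pmod{2^{l+2}}$, where $v$ is the position of the reflection.
So $\xi^h-\xi$ generates the module $2^{l+1}A/2^{l+2}A$, and hence also $2^{l+1}A$.
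This proves the claim.
Since $R_j^{\LL_j}/A\cong\F_2^{\LL_j}$, it follows that
\[
\omega(\St_G(j)/\St_G(j+1))\le\omega(R_j^{\LL_j})\le 2.
\]

On the other hand, $a_3$ and $a_4$ act trivially in every layer, so that $G_j/K_j$ is elementary abelian of rank at most $4$.
As $\St_G(j)/B_j$ embeds in $(G_j/K_j)^{\LL_j}$, we get $\omega(\St_G(j)/B_j)\le 4$.

Finally, let $n$ be maximal with $N\le\St_G(n)$.
Then $N$ moves every vertex of $\LL_{n+1}$, and Lemma \ref{double} gives $B_{n+3}\le B_{n+1}'\le[N,G]$.
Consequently
\[
\log|N:[N,G]|\le\omega(\St_G(n)/B_{n+3})\le 3\cdot 2+4=10.
\qedhere
\]
\end{proof}

\end{document}
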